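\documentclass[11pt,reqno]{amsart}
\usepackage[text={165mm,245mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\k}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\RG}{\mathrm R\Gamma}
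\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\gr}{\mathrm{gr}\,}

\title[Calabi-Yau algebras from genus one curves]
{Artin-Schelter regular Calabi-Yau algebras\\ from families of genus one curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Clifford algebras of graded families of curves finite over $\PP^1$, and
their tensor products over the base. Such an algebra has finite global dimension if and only if
the total space is smooth. In that case it is noetherian and Artin-Schelter regular exactly when
the curves have genus at most one, and it is Calabi-Yau when they have genus one.
We obtain noetherian Calabi-Yau algebras of dimension $3m$ with at least $4m^2-4m+1$ moduli.
We also realize the three Hilbert series found by Fl{\o}ystad and Vatne in dimension five by the
Euclidean triples $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$.
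\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\renewcommand{\thetheorem}{\Alph{theorem}}

A Koszul Calabi-Yau algebra $A$ is determined by the finite dimensional cyclic algebra
$A^!=\Ext^\bullet_A(\k,\k)$. Chen, Yang and Zhou \cite{CYZ} proved that even the
Batalin-Vilkovisky algebra $\mathrm{HH}^\bullet(A;A)$ of Ginzburg \cite{Ginzburg} can be computed from $A^!$.
The ring theory of $A$ is much harder to read off. It is not known which cyclic algebras have a
noetherian Koszul dual, nor whether polynomial growth is enough; the latter question goes back to
Artin and Schelter \cite{AS}. Already in dimension four the classification is incomplete; see Ingalls \cite{Ingalls}
for its present state.

In this paper we answer these questions for a class of algebras whose Koszul duals come from geometry.
They are the Ext algebras of certain rational curves, or products of rational curves, in quasi-projective schemes.
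We first recall the earlier work.

One of the few constructions of regular algebras with a complete criterion is the graded Clifford algebra
of a system of quadrics. It is regular precisely when the system has no base point
(Aubry-Lemaire \cite{AL}, Le Bruyn \cite{LeBruyn}; see Cassidy-Vancliff \cite{CV} for a skew version).
Roby \cite{Roby} defined Clifford algebras for forms of higher degree. Van den Bergh \cite{VdB} described their
representations by what are now called Ulrich bundles, and Krashen and Lieblich \cite{KL} attached a Clifford algebra
to a finite morphism. For a nondegenerate binary cubic, Haile \cite{Haile} showed that the Clifford algebra is Azumaya over an affine
elliptic curve. The generic Clifford algebra of binary cubics is Artin-Schelter regular of dimension five; see Wang and Wang \cite{WW}.

Let $Z=\k[z_1,\dots,z_s]$ be a positively graded polynomial ring. By a \emph{family of curves} over $Z$ we mean a
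graded finite flat cover $X$ of $\PP^1\times\Spec Z$, of degree at least two, whose fibre over the origin of $\Spec Z$ has only constant global functions
(Definition \ref{Def_family}). Its Clifford algebra $\Cl(X)$ is a connected graded $Z$-algebra.

\begin{theorem}\label{Main}
Let $X_1,\dots,X_m$ be families of curves over $Z$, of genera $g_1,\dots,g_m$, and put
$$Y=X_1\times_Z\cdots\times_ZX_m,\qquad A=\Cl(X_1)\ot_Z\cdots\ot_Z\Cl(X_m).$$
\begin{enumerate}
\item $A$ has finite global dimension if and only if $Y$ is smooth. If $Y$ is smooth and all $g_i\ge1$,
the global dimension is $s+m$.
\item If $Y$ is smooth, the following are equivalent:
{\rm(a)} all $g_i\le1$;
{\rm(b)} $A$ has finite Gelfand-Kirillov dimension;
{\rm(c)} $A$ is noetherian;
{\rm(d)} $A$ satisfies the Gorenstein condition.
When they hold, $A$ is an Artin-Schelter regular domain of dimension $s+\#\{i\mid g_i=1\}$. It is
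Auslander regular, Cohen-Macaulay, and finite over its centre.
\item If $Y$ is smooth and all $g_i=1$, then $A$ is Calabi-Yau of dimension $s+m$.
\end{enumerate}
\end{theorem}

For binary forms, smoothness of $Y$ is a base point condition (Corollary \ref{Cor_forms}).
Taking $m$ cubics gives noetherian Calabi-Yau algebras of dimension $3m$, generated in degree one and
depending on at least $4m^2-4m+1$ parameters (Corollary \ref{Cor_cubics}).

Our second result concerns algebras with two generators of degree one. Fl{\o}ystad and Vatne \cite{FV} found that
three Hilbert series occur for such regular domains of dimension five (with Gelfand-Kirillov dimension at least four).
When there are three relations, their degrees are $(4,4,4)$, $(3,5,5)$ or $(3,4,7)$, and the last case is not realized by an
enveloping algebra. Subtracting one from each degree gives the three solutions of $\frac1{w_1}+\frac1{w_2}+\frac1{w_3}=1$.
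The next theorem accounts for this.

\begin{theorem}\label{Main2}
Let $X$ be a smooth family of genus one such that $\Cl(X)$ is generated by two elements of degree one.
Then the weights of the normal bundle of the zero section determine a solution of
$\frac1{w_1}+\frac1{w_2}+\frac1{w_3}=1$. The dimension of $\Cl(X)$ and the degrees of its relations are given by one of the
entries of the table
$$
\begin{array}{c|ccc}
(w_1,w_2,w_3)&\text{dimension }3&\text{dimension }4&\text{dimension }5\\ \hline
(3,3,3)&(3,3)&(3,4)&(4,4,4)\\
(2,4,4)& &(3,4)&(3,5,5)\\
(2,3,6)& & &(3,4,7)
\end{array}
$$
All six entries occur, in every characteristic.
\end{theorem}

The proofs rest on three observations.
\begin{enumerate}
\item[$-$] The free $\Cl(X)$-module corresponds to a sheaf $G$ on $X$ which is built from $\cO_X$ by repeated
universal extensions. The technique is that of perpendicular categories \cite{GL}. It gives the Hilbert series, and it
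shows that $G$ is flat over $X$.
\item[$-$] Consequently $\Ext^\bullet_A(\k,\k)\simeq\Ext^\bullet_Y(\cO_C,\cO_C)$, where $C=(\PP^1)^m$ is the zero section of $Y$.
Thus $A$ plays the role that the noncommutative deformation algebra of a curve plays in the work of Donovan and Wemyss
\cite{DW}. There the curve contracts; here it is the support of a fibre.
\item[$-$] In genus one, Serre duality identifies the associated graded algebra of $\Cl(X)$ with a ring of matrices.
Filtered algebras of this shape were studied by Polishchuk \cite{Polishchuk} in connection with pairs of $1$-spherical objects.
\end{enumerate}

These results fall short of the general question raised above. We prove nothing about regular algebras outside
this construction, and the noetherian algebras which it produces are all finite over their centres. Nor do we claim
that the individual five-dimensional algebras in Theorem \ref{Main2} are new; the bigraded ones have been
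studied in \cite{FV,ZL}. What is new, to our knowledge, is the criterion of Theorem \ref{Main}, the families of Corollary \ref{Cor_cubics}, and the
common geometric origin of the table.

In \S\ref{Sect_Prelim} we state the results that we quote. The Clifford algebra is studied in \S\ref{Sect_Cl} and its
Koszul dual in \S\ref{Sect_Dual}. Genus one is treated in \S\ref{Sect_One}. Theorem \ref{Main} is proved in \S\ref{Sect_Proof},
and \S\ref{Sect_App} contains the applications, including Theorem \ref{Main2}.

The ground field $\k$ is algebraically closed, of any characteristic. An unadorned tensor product of a sheaf with a module is taken over $\k$.
We write $h_M(t)$ for the Hilbert series of a graded vector space $M$.

\setcounter{theorem}{0}
\renewcommand{\thetheorem}{\arabic{theorem}}

\section{Regular algebras and Calabi-Yau algebras}\label{Sect_Prelim}

\begin{definition}
Let $A$ be a connected graded algebra of finite global dimension $d$. It satisfies the \emph{Gorenstein condition} if
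$\Ext^i_A(\k,A)$ vanishes for $i\ne d$ and is one-dimensional for $i=d$. It is \emph{Artin-Schelter regular} of dimension $d$
if moreover its Gelfand-Kirillov dimension is finite.
\end{definition}

The global dimension of a connected graded algebra is the length of the minimal free resolution of $\k$.
If that resolution is finite and of finite rank, then $p_A(t)=1/h_A(t)$ is a polynomial. Under the Gorenstein condition the dual of the
resolution is again a minimal resolution of a shift of $\k$, so that
\begin{equation}\label{palindromic}
p_A(t)=\pm\, t^{\ell}p_A(1/t)\qquad\text{for some }\ell .
\end{equation}

\begin{definition}[Ginzburg \cite{Ginzburg}]
An algebra $A$ is \emph{Calabi-Yau of dimension $d$} if it is perfect as an $A^e$-module and
$\RHom_{A^e}(A,A^e)\simeq A[-d]$ in the derived category of bimodules.
\end{definition}

The same definition applies to dg categories, and it is invariant under derived Morita equivalence.
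We use the following known results.

\begin{theorem}\label{Quoted}
\begin{enumerate}
\item {\rm(Stafford-Zhang \cite[Theorem 1.1, Corollary 1.2]{SZ}, with Levasseur \cite[Theorem 6.3]{Levasseur}.)}
A noetherian connected graded PI algebra of finite global dimension is an Auslander regular, Cohen-Macaulay domain, finite
over its centre. It is Artin-Schelter regular, and its global and Gelfand-Kirillov dimensions agree.
\item {\rm(Stephenson-Zhang \cite{StZ}.)} A noetherian connected graded algebra has subexponential growth.
\item {\rm(Small-Stafford-Warfield \cite{SSW}; Regev \cite{Regev}.)} A finitely generated algebra of Gelfand-Kirillov dimension
at most one over a field is PI. A tensor product of PI algebras over a field is PI.
\item {\rm(Brav-Dyckerhoff \cite[Proposition 5.12]{BD}; Keller \cite[Proposition 3.10]{Keller}.)} The dg category of perfect complexes
on a smooth variety of dimension $d$ with trivial canonical bundle is Calabi-Yau of dimension $d$. So is its dg quotient by
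any set of objects.
\end{enumerate}
\end{theorem}

\section{Clifford algebras of families of curves}\label{Sect_Cl}

\subsection{Families of curves}
Write $P=\PP^1$, with homogeneous coordinates $u,v$ which do not contribute to the grading. Let $Z_+$ be the
augmentation ideal of $Z$. For a sheaf $\cE$ of graded $\cO_P\ot Z$-modules we put $\ol\cE=\cE/Z_+\cE$.

\begin{definition}\label{Def_family}
A \emph{family of curves} over $Z$ is a scheme $X=\mathrm{Spec}_P\,\cS$, where $\cS=\bigoplus_{j\ge0}\cS_j$ is a quasi-coherent
sheaf of commutative graded $\cO_P\ot Z$-algebras such that
\begin{enumerate}
\item $\cS_0=\cO_P$, and $\cS$ is locally free of finite rank $r\ge2$ over $\cO_P\ot Z$;
\item $H^0(P,\ol\cS)=\k$.
\end{enumerate}
Its \emph{genus} is $g=\dim H^1(P,\ol\cS)$. The \emph{zero section} is the copy of $P$ defined by the ideal $\bigoplus_{j>0}\cS_j$.
We write $L$ for the pull-back of $\cO_P(1)$ to $X$, and set
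$$\beta(t)=\sum_j\mathrm{rank}(\ol\cS_j)\,t^j,\qquad \gamma(t)=\sum_j\dim H^1(P,\ol\cS_j)\,t^j .$$
\end{definition}

Thus $\beta(1)=r$, $\gamma(0)=0$ and $\gamma(1)=g$. By (2), each $\ol\cS_j$ with $j>0$ is a sum of line bundles of negative degree.
Since $X$ is affine over $P$, quasi-coherent sheaves on $X$ have no cohomology above degree one.

\begin{lemma}\label{BaseChange}
Let $\cE$ be a graded locally free $\cO_P\ot Z$-module of finite rank. If $H^i(P,\ol\cE)=0$ for one $i\in\{0,1\}$, then
$H^i(P,\cE)=0$, and $H^{1-i}(P,\cE)$ is a graded free $Z$-module with reduction $H^{1-i}(P,\ol\cE)$.
\end{lemma}

\begin{proof}
The complex $\RG(P,\cE)$ is perfect over $Z$, and $\RG(P,\cE)\ot^{\mathrm L}_Z\k=\RG(P,\ol\cE)$. Hence the terms of its
minimal graded free model are $Z\ot H^\bullet(P,\ol\cE)$.
\end{proof}

Apply this to $\cS/(\cO_P\ot Z)$ and to $\cS(-1)$. We find $H^0(X,\cO_X)=Z$ and $H^0(X,L^{-1})=0$, and the $Z$-modules
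$$H:=H^1(X,\cO_X),\qquad W_0:=H^1(X,L^{-1})$$
are free. By Riemann-Roch on $P$, the graded Euler characteristic of $L^n$ is
\begin{equation}\label{RR}
\chi(L^n)=h_Z\cdot(1-\gamma+n\beta).
\end{equation}
In particular $h_H=h_Z\gamma$ and $h_{W_0}=h_Z(\beta-1+\gamma)$. Both modules are concentrated in positive degrees.

\subsection{The Clifford algebra}
The following is the construction of \cite{Roby,KL} in our setting.

\begin{definition}
The \emph{Clifford algebra} $\Cl(X)$ is the universal $Z$-algebra $B$ equipped with a homomorphism of
$\cO_P\ot Z$-algebras $\cS\to\cO_P\ot B$.
\end{definition}

It exists and is finitely presented. Indeed, let $\cS^\vee$ be the dual of $\cS$ over $\cO_P\ot Z$. By Lemma \ref{BaseChange},
$\cS^\vee$ and its tensor square have no $H^1$, and their $H^0$ are free of finite rank. So a linear map
$\cS\to\cO_P\ot B$ is the same as a $Z$-linear map $\Hom_Z(H^0(\cS^\vee),Z)\to B$, and compatibility with the unit and the product
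amounts to finitely many homogeneous equations. The one generator of degree zero is set equal to $1$ and the others have positive degree.
Hence $\Cl(X)$ is connected graded.

\begin{example}\label{Ex_form}
Let $F(u,v)$ be a binary form of degree $d\ge2$ with coefficients in $Z_d$. Let $X$ be given by $x^d=F(u,v)$, where $x$ is a
section of $L$ of degree one. Then $\ol\cS=\bigoplus_{j<d}\cO(-j)$, so $g=\binom{d-1}2$. The algebra $\Cl(X)$ is generated over $Z$ by
two elements $a,b$ of degree one, subject to the coefficients of the identity $(ua+vb)^d=F(u,v)$.
\end{example}

For a left $\Cl(X)$-module $M$, the sheaf $\Phi(M)=\cO_P\ot M$ is an $\cS$-module, that is, a quasi-coherent sheaf on $X$.

\begin{lemma}\label{Ulrich}
The exact functor $\Phi$ is an equivalence from left $\Cl(X)$-modules to the quasi-coherent sheaves $\mathcal F$ on $X$
with $\RG(X,\mathcal F\ot L^{-1})=0$. Its inverse is $\Gamma(X,-)$.
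\end{lemma}

\begin{proof}
Regard $\mathcal F$ as a sheaf on $P$. The resolution of the diagonal of $P$ gives a triangle
$$\cO_P(-1)\ot\RG(\mathcal F(-1))\lra\cO_P\ot\RG(\mathcal F)\lra\mathcal F .$$
So $\RG(\mathcal F(-1))=0$ if and only if $\mathcal F\simeq\cO_P\ot M$, and then $M=\Gamma(\mathcal F)$. An $\cS$-module structure
on $\cO_P\ot M$ makes $M$ a $Z$-module. The action map is then a $Z$-linear map $M\to H^0(\cS^\vee)\ot_ZM$, or equivalently an algebra
homomorphism $\cS\to\cO_P\ot\End_Z(M)$. This is a $\Cl(X)$-module structure on $M$. Finally, the $\cO_P$-linear maps
$\cO_P\ot M\to\cO_P\ot N$ are the linear maps $M\to N$, and such a map commutes with $\cS$ exactly when it commutes with $\Cl(X)$.
\end{proof}

\subsection{The sheaf of the free module}

\begin{proposition}\label{Tower}
The sheaf $G=\Phi(\Cl(X))$ is the union of graded vector bundles $\cO_X=G_0\subset G_1\subset\cdots$, with $G_0$ generated by $1$, such that
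the following hold for $W_j=H^1(X,G_j\ot L^{-1})$.
\begin{enumerate}
\item $W_j$ is free over $Z$, and there is an exact sequence
\begin{equation}\label{Step}
0\lra G_j\lra G_{j+1}\lra L\ot_ZW_j\lra0
\end{equation}
whose class in $\Ext^1_X(L\ot_ZW_j,G_j)=\End_Z(W_j)$ is the identity.
\item The inclusion $G_j\subset G_{j+1}$ induces the zero map $W_j\to W_{j+1}$, and the projection in {\rm(\ref{Step})} induces an isomorphism
$W_{j+1}\simeq H\ot_ZW_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct the $G_j$. Suppose that $H^0(G_j\ot L^{-1})=0$ and that $W_j$ is free of finite rank, as is true for $j=0$. Define $G_{j+1}$ by
(\ref{Step}), and tensor this sequence with $L^{-1}$. The connecting map $H^0(\cO_X\ot_ZW_j)=W_j\to W_j$ is the identity. The long exact sequence
now gives $H^0(G_{j+1}\ot L^{-1})=0$ and both assertions of (2). So the induction continues.

Let $G'=\bigcup_jG_j$. Cohomology commutes with direct limits, so $\RG(G'\ot L^{-1})=0$. By Lemma \ref{Ulrich} we have $G'=\Phi(M)$ for a module $M$.
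For every module $N$ we have $\RHom_X(L,\Phi N)=\RG(\cO_P(-1)\ot N)=0$. As $G'/G_0$ is built from copies of $L$ by extensions and a
countable union, $\RHom_X(G'/G_0,\Phi N)=0$. Therefore
$$\Hom_{\Cl(X)}(M,N)=\Hom_X(G',\Phi N)=\Hom_X(G_0,\Phi N)=N,$$
the composite being evaluation at $1\in\Gamma(G_0)\subset M$. Thus $M$ is free on this element.
\end{proof}

\begin{corollary}\label{Hilbert}
$\Cl(X)$ is a free $Z$-module, with Hilbert series $h_Z\,\beta^2/(1-\gamma)$.
\end{corollary}

\begin{proof}
The sheaf $G=\cO_P\ot\Cl(X)$ is flat over $X$, hence over $Z$. So $\Cl(X)$ is flat over $Z$, and it is free because it is graded and bounded below.
We have $h_{W_j}=h_Z\gamma^j(\beta-1+\gamma)$, so only finitely many $W_j$ contribute to each degree. Since $\RG(G)=\Cl(X)$, formulas (\ref{RR}) and (\ref{Step}) give
$$h_{\Cl(X)}=h_Z\Big(1-\gamma+\frac{(\beta+1-\gamma)(\beta-1+\gamma)}{1-\gamma}\Big)=\frac{h_Z\,\beta^2}{1-\gamma}.\qedhere$$
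\end{proof}

\section{The Koszul dual of a Clifford algebra}\label{Sect_Dual}

Let $Y$ and $A$ be as in Theorem \ref{Main}. By Corollary \ref{Hilbert}, $A$ is free over $Z$ and
\begin{equation}\label{HilbertA}
h_A=h_Z\prod_{i=1}^m\frac{\beta_i^2}{1-\gamma_i}.
\end{equation}
The scheme $Y$ is affine over $P^m$, and it contains the zero section $C\simeq P^m$. The grading defines an action of $\mathbb G_m$ on $Y$
for which every orbit closure meets $C$. Hence $Y$ is smooth as soon as it is smooth along $C$.

For an $A$-module $M$, the sheaf $\Phi(M)=\cO_{P^m}\ot M$ carries commuting actions of the structure sheaves of the $X_i$.
It is therefore a quasi-coherent sheaf on $Y$. The functor $\Phi$ is exact, and $\Phi(\k)=\cO_C$.
For $\varepsilon\in\{0,1\}^m$ put $L^\varepsilon=L_1^{\varepsilon_1}\ot\cdots\ot L_m^{\varepsilon_m}$. Let $\mathcal D(Y)$ be the derived category of
quasi-coherent sheaves, and let $\cK$ be the localizing subcategory generated by the $L^\varepsilon$ with $\varepsilon\ne0$.

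\begin{proposition}\label{Localization}
\begin{enumerate}
\item The sheaf $\Phi(A)$ is flat over $Y$.
\item $\Ext^\bullet_A(M,N)\simeq\Ext^\bullet_Y(\Phi M,\Phi N)$ for all $A$-modules $M$ and $N$.
\item The image of $\cO_Y$ is a compact generator of $\mathcal D(Y)/\cK$, and its derived endomorphism algebra is $A^{\mathrm{op}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sheaf $\Phi(A)$ is the external tensor product over $Z$ of the sheaves $\Phi(\Cl(X_i))$. By Proposition \ref{Tower} it is a union of vector bundles,
which proves (1), and $\Phi(A)/\cO_Y$ lies in $\cK$.

On $P^m$ we have $\RG(\Phi N)=N$, and $\RG(\Phi N\ot L^{-\varepsilon})=0$ for $\varepsilon\neq0$. So $\Phi N$ is right orthogonal to $\cK$, and
\begin{equation}\label{Represent}
\RHom_Y(\Phi A,\Phi N)=\RHom_Y(\cO_Y,\Phi N)=N.
\end{equation}
This is (2) for $M=A$. The general case follows from a free resolution of $M$, because $\Phi$ is exact and commutes with direct sums.

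Since $Y$ is affine over $P^m$, the $2^m$ line bundles $L^\varepsilon$ are compact generators of $\mathcal D(Y)$. Hence $\cO_Y$ is a compact generator of
the quotient. There it becomes isomorphic to $\Phi(A)$, which is right orthogonal to $\cK$. So its derived endomorphism algebra is
$\RHom_Y(\Phi A,\Phi A)$. By (\ref{Represent}) this is $A^{\mathrm{op}}$, in degree zero.
\end{proof}

\begin{corollary}\label{Smooth}
$A$ has finite global dimension if and only if $Y$ is smooth. In that case let $N$ be the normal bundle of $C$, which has rank $s$.
There is a spectral sequence, compatible with the grading,
\begin{equation}\label{Spectral}
E_2^{pq}=H^p(C,\Lambda^qN)\Longrightarrow\Ext^{p+q}_A(\k,\k).
\end{equation}
\end{corollary}

\begin{proof}
By Proposition \ref{Localization}, $\Ext^\bullet_A(\k,\k)=\Ext^\bullet_Y(\cO_C,\cO_C)$. If $Y$ is smooth, then (\ref{Spectral}) is the
local-to-global spectral sequence. So $\Ext^\bullet_A(\k,\k)$ is finite dimensional and vanishes above degree $s+m$.

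Conversely, apply $\Phi$ to a free resolution of $\k$ of finite length. By Proposition \ref{Localization}(1), the result is a flat resolution of $\cO_C$.
Let $c$ be a closed point of $C$. Its residue field has a finite free resolution over the regular ring $\cO_{C,c}$, and therefore has
finite flat dimension over $\cO_{Y,c}$. Thus $Y$ is smooth along $C$, and hence smooth.
\end{proof}

\section{Families of genus one}\label{Sect_One}

In this section $X$ is a single family, and $X$ is assumed to be Gorenstein.

\begin{lemma}\label{Socle}
The last nonzero graded piece of $\ol\cS$ is a line bundle $\cO(-\sigma)$ with $\sigma\ge1$, and the restriction of $\omega_{X/Z}$ to the
zero section is $\cO(\sigma-2)$. We have $g=0$ if $\sigma=1$, $g=1$ if $\sigma=2$, and $g\ge2$ if $\sigma\ge3$.

If $g=1$, then $\omega_{X/Z}$ is trivial, $H^1(X,L)=0$, and the cup product
\begin{equation}\label{Pairing}
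H^0(X,L)\ot_ZW_0\lra H
\end{equation}
is a perfect pairing of free $Z$-modules of rank $r$, with values in a free module of rank one.
\end{lemma}

\begin{proof}
The fibres of $\ol\cS$ over the points of $P$ are connected graded Gorenstein artinian algebras. Hence the last piece is a line
bundle $\cO(-\sigma)$, and multiplication followed by the projection onto it gives an isomorphism $\ol\cS\simeq\ol\cS^\vee(-\sigma)$ of
$\ol\cS$-modules. Since $\omega_{X/Z}=\cS^\vee(-2)$, its restriction to the zero section is $\cO(\sigma-2)$.

The splitting degrees of $\ol\cS$ are symmetric under $e\mapsto-\sigma-e$. The largest is $0$ and occurs once, so the
smallest is $-\sigma$ and occurs once. This gives the assertion on the genus.

Let $g=1$. Then $\ol\cS=\cO\oplus\cO(-1)^{r-2}\oplus\cO(-2)$, so $H^1(\ol\cS(1))=0$ and Lemma \ref{BaseChange} applies to $\cS(1)$. Modulo $Z_+$, the pairing
(\ref{Pairing}) is Serre duality between $H^0(\ol\cS(1))$ and $H^1(\ol\cS(-1))$. It is therefore perfect by the graded Nakayama lemma.
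Both cohomology modules of $\cS$ are free, so duality on $P$ over $Z$ gives $H^0(\cS^\vee(-2))=\Hom_Z(H,Z)$, compatibly with reduction modulo $Z_+$.
A homogeneous generator reduces to the projection $\ol\cS\to\cO(-2)$, which generates $\ol\cS^\vee(-2)$. By Nakayama's lemma it generates $\omega_{X/Z}$.
\end{proof}

\begin{proposition}\label{Matrix}
Let $g=1$. Then $\Cl(X)^{\mathrm{op}}$ has an exhaustive filtration $F_0\subset F_1\subset\cdots$ whose associated graded algebra is a
graded $Z$-subalgebra of the matrix ring $M_r(Z[y])$, graded by powers of $y$, and contains $y^2M_r(Z[y])$.
\end{proposition}

\begin{proof}
We identify $\Cl(X)^{\mathrm{op}}$ with $\End_X(G)$, and put $F_k=\{a\mid a(G_0)\subset G_k\}$. Evaluation at $1$ identifies $F_k$ with $\Gamma(G_k)$.
In particular the filtration is exhaustive and $F_0=Z$.

We claim that every $a\in F_k$ maps $G_j$ into $G_{j+k}$. Suppose this holds for $j$, and let $a_j:W_j\to W_{j+k}$ be the induced map. The
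obstruction to extending $a:G_j\to G_{j+k+1}$ to $G_{j+1}$ lies in
$$\Ext^1_X(L\ot_ZW_j,G_{j+k+1})=\Hom_Z(W_j,W_{j+k+1}).$$
It is the composite of $a_j$ with $W_{j+k}\to W_{j+k+1}$, which is zero by Proposition \ref{Tower}(2). The resulting extension agrees with $a$, since
$\Hom_X(L,G)=0$. This proves the claim. It follows that $F_kF_l\subset F_{k+l}$.

The map $L\ot_ZW_j\to L\ot_ZW_{j+k}$ induced by $a$ comes from a $Z$-linear map, because $\End_X(L)=Z$. That map is $a_j$, because the connecting
maps of the sequences (\ref{Step}) are identities. Taking $H^1(-\ot L^{-1})$, we get $a_{j+1}=\mathrm{id}_H\ot a_j$.
Choose a generator $y$ of $H$, so that $W_j=y^jW_0$. Then all the maps $a_j$ are given by a single element
$$\theta(a)\in y^k\,\End_Z(W_0).$$
It vanishes for $a\in F_{k-1}$, again by Proposition \ref{Tower}(2). So $\theta$ is a homomorphism of graded $Z$-algebras from
$\bigoplus_kF_k/F_{k-1}$ to $\End_Z(W_0)[y]=M_r(Z[y])$. In degree zero it is the inclusion of the scalars.

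For $k\ge1$, the sequence (\ref{Step}) embeds $F_k/F_{k-1}$ in $H^0(L)\ot_ZW_{k-1}$. On this module $\theta$ is the map
$$H^0(L)\ot_ZW_{k-1}\lra\Hom_Z(W_0,H\ot_ZW_{k-1})$$
given by the cup product. By Lemma \ref{Socle} this map is bijective. Hence $\theta$ is injective, and it is surjective in degree $k$ whenever
$H^1(G_{k-1})=0$.

For $j=0$, the connecting map $H^0(L)\ot_ZW_0\to H^1(G_0)$ of (\ref{Step}) is the pairing (\ref{Pairing}), which is surjective. Since $H^1(L)=0$, we get
$H^1(G_1)=0$, and by induction $H^1(G_j)=0$ for all $j\ge1$. So $\theta$ is surjective in all degrees $k\ge2$.
\end{proof}

\section{Proof of the main theorem}\label{Sect_Proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The first assertion of (1) is Corollary \ref{Smooth}. From now on let $Y$ be smooth. The projections $Y\to X_i$ are faithfully flat, so every $X_i$ is smooth and
\S\ref{Sect_One} applies to it.

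The canonical bundle $\omega_Y$ is the external product of the $\omega_{X_i/Z}$. By adjunction and Lemma \ref{Socle},
\begin{equation}\label{Det}
\det N=\cO(-\sigma_1,\dots,-\sigma_m).
\end{equation}
If all $g_i\ge1$, then all $\sigma_i\ge2$, and (\ref{Spectral}) gives $\Ext^{s+m}_A(\k,\k)=H^m(C,\det N)\ne0$. This completes the proof of (1).

For (2), suppose first that some $g_i\ge2$. Then $\gamma_i(0)=0$ and $\gamma_i(1)>1$, so by (\ref{HilbertA}) the series $h_A$ has a pole in the interval $(0,1)$. Hence $A$ has
exponential growth. So (b) fails, and (c) fails by Theorem \ref{Quoted}(2). On the other hand, no factor $1-\gamma_j$ vanishes on $(1,\infty)$.
The polynomial $p_A$ thus has a root in $(0,1)$ and none in $(1,\infty)$. This is incompatible with (\ref{palindromic}), so (d) fails.

Suppose now that all $g_i\le1$. If $g_i=0$, then $\Cl(X_i)$ is a finite $Z$-module by Corollary \ref{Hilbert}; we give it the trivial filtration.
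If $g_i=1$, we use the filtration of Proposition \ref{Matrix}. Its associated graded algebra is a finite module over the central subalgebra $Z[y^2,y^3]$.
For the tensor product filtration, $\gr A$ is a quotient of the tensor product over $Z$ of these graded algebras. So $\gr A$ is a finite module over a finitely generated
central subalgebra, and $A$ is noetherian on both sides.

Let $K$ be the fraction field of $Z$. The $K$-algebras $\Cl(X_i)\ot_ZK$ are finitely generated. They have Gelfand-Kirillov dimension at most one, since the dimensions of
their filtered pieces grow at most linearly. By Theorem \ref{Quoted}(3), their tensor product $A\ot_ZK$ is PI. As $A$ is free over $Z$, it is PI as well.
Theorem \ref{Quoted}(1) now gives (b), (d) and the remaining ring-theoretic assertions. The dimension of $A$ is the order of the pole of $h_A$ at $t=1$,
which is $s+\#\{i\mid g_i=1\}$ by (\ref{HilbertA}).

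Finally, let all $g_i=1$. Then $\omega_Y$ is trivial by Lemma \ref{Socle}. By Proposition \ref{Localization}(3), $A^{\mathrm{op}}$ is derived Morita equivalent to the dg quotient of
the perfect complexes on $Y$ by the line bundles $L^\varepsilon$, $\varepsilon\neq0$. So (3) follows from Theorem \ref{Quoted}(4).
\end{proof}

\begin{remark}
In case (3), $\mathrm{HH}^\bullet(A;A)$ is a Batalin-Vilkovisky algebra by \cite[Theorem 3.4.3]{Ginzburg}. When $A$ is Koszul, the cyclic algebra to which \cite{CYZ}
compares it is $\Ext^\bullet_Y(\cO_C,\cO_C)$. This happens, for instance, for the family $x^2=z_1u^4+z_2v^4$, where $x$ is a section of $L^2$ of degree one.
There $N=\cO(2)\oplus\cO(-4)$, and (\ref{Spectral}) gives a linear resolution with Betti numbers $1,3,3,1$.
\end{remark}

\section{Applications}\label{Sect_App}

\subsection{Binary forms}
For $1\le i\le m$ let $F_i$ be a binary form of degree $d_i\ge2$ with coefficients in $Z_{d_i}$. Let $A$ be generated over $Z$ by pairs $a_i,b_i$ of elements of degree one. The relations
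say that elements of distinct pairs commute and that
$$(ua_i+vb_i)^{d_i}=F_i(u,v).$$

\begin{corollary}\label{Cor_forms}
The algebra $A$ has finite global dimension if and only if, for all nonzero $\lambda_1,\dots,\lambda_m\in\k^2$, the elements
$F_1(\lambda_1),\dots,F_m(\lambda_m)$ are linearly independent in $Z_+/Z_+^2$. It is Artin-Schelter regular if and only if, in addition, all $d_i\le3$.
\end{corollary}

\begin{proof}
By Example \ref{Ex_form}, $Y$ is the complete intersection $x_i^{d_i}=F_i$ in a vector bundle over $P^m$. At the point $(\lambda_1,\dots,\lambda_m)$ of $C$, the differentials of these equations are,
up to nonzero scalars, the classes of the $F_i(\lambda_i)$ in $Z_+/Z_+^2$. Now apply Theorem \ref{Main}.
\end{proof}

For example, the generic Clifford algebra of binary forms of degree $d\ge3$ has global dimension $d+2$. For $d\ge4$ it is neither noetherian nor Gorenstein.

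\begin{corollary}\label{Cor_cubics}
For every $m\ge1$ there is a family of noetherian Calabi-Yau domains of dimension $3m$, generated in degree one, with Hilbert series
$(1-t)^{-2m}(1-t^2)^{-m}$, whose graded isomorphism classes depend on at least $4m^2-4m+1$ parameters.
\end{corollary}

\begin{proof}
Let $V_i$ be the span of $a_i,b_i$, let $V=\bigoplus_iV_i$, and let $T$ be the tensor product of the free algebras on the $V_i$. The coefficients of the forms
$(ua_i+vb_i)^3$ span a subspace $\Sigma\subset T_3$ of dimension $4m$. For a subspace $U\subset\Sigma$ of dimension $2m$, let $Z$ be the symmetric algebra on $\Sigma/U$.
Let $F_i$ be $(ua_i+vb_i)^3$ with its coefficients read in $\Sigma/U$, and let $A_U$ be the resulting algebra. It is a quotient of $T$, and (\ref{HilbertA}) gives the stated Hilbert series.

The condition of Corollary \ref{Cor_forms} says that $U$ meets the closed cone $\{\sum_i v_i^3\mid v_i\in V_i\}$ only in zero. This cone has dimension at most $2m$.
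So the condition holds on a dense open subset of the Grassmannian of $\Sigma$, which has dimension $4m^2$. For these $U$, Theorem \ref{Main} shows that $A_U$ is a noetherian Calabi-Yau domain of dimension $3m$.

Comparing Hilbert series, we see that $T\to A_U$ is bijective in degrees at most two and has kernel $U$ in degree three. Thus the quadratic relations of $A_U$ span
$\bigoplus_{i<j}V_i\wedge V_j\subset\Lambda^2V$. Their annihilator is spanned by the alternating forms $a_i^*\wedge b_i^*$, and its elements of rank two are the nonzero multiples of these forms.
Hence a graded isomorphism $A_U\to A_{U'}$ permutes the $V_i$. It is therefore induced by an element of $\mathrm{GL}_2^m\rtimes S_m$ carrying $U$ to $U'$.
Scalars act trivially on the Grassmannian, so the orbits of this group have dimension at most $4m-1$.
\end{proof}

\subsection{Algebras with two generators}
Let $X$ be a smooth family of genus one and let $A=\Cl(X)$. Write $N=\bigoplus_{i=1}^s\cO(a_i)$, where the conormal summand $\cO(-a_i)$ lies in degree $e_i$.
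We call $e_i$ the \emph{weight} of $\cO(a_i)$. The spectral sequence (\ref{Spectral}) has two columns, so it gives exact sequences
\begin{equation}\label{TwoColumns}
0\lra H^1(P,\Lambda^{j-1}N)\lra\Ext^j_A(\k,\k)\lra H^0(P,\Lambda^jN)\lra0 .
\end{equation}
Taking Euler characteristics, we get
\begin{equation}\label{Euler}
p_A(t)=\varphi(t)\prod_i(1-t^{e_i}),\qquad \varphi(t):=1-\sum_i\frac{a_it^{e_i}}{1-t^{e_i}} .
\end{equation}
By (\ref{HilbertA}), $p_A$ vanishes to order $s+1$ at $t=1$, so $\varphi$ has no pole there. Together with (\ref{Det}), this gives
\begin{equation}\label{Euclid}
\sum_ia_i=-2,\qquad\sum_i\frac{a_i}{e_i}=0 .
\end{equation}

The next lemma is a convenient way to recognize families of curves.

\begin{lemma}\label{Recognize}
Let $\cS$ be a finitely generated commutative graded $\cO_P$-algebra with $\cS_0=\cO_P$. Assume that $X=\mathrm{Spec}_P\,\cS$ is smooth of dimension $s+1$, and define $N$, $a_i$, $e_i$ and $\varphi$ as above.
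Let $z_1,\dots,z_s$ be homogeneous functions of positive degree whose common zero set is the zero section. Then $\cS$ is locally free of finite rank over $\cO_P\ot Z$, and
$$\beta(t)=\frac{\prod_i(1-t^{\deg z_i})}{\prod_i(1-t^{e_i})},\qquad\sum_j\chi(\ol\cS_j)\,t^j=\beta(t)\varphi(t).$$
\end{lemma}

\begin{proof}
The map $X\to P\times\Spec Z$ is finite by the graded Nakayama lemma. It is flat because both sides are smooth of the same dimension.
The sheaf $\cS$ has a filtration with associated graded $\mathrm{Sym}\,N^\vee$. So its graded rank on $P$ is $\prod_i(1-t^{e_i})^{-1}$, and its graded Euler characteristic is $\varphi$ times this.
Dividing both by $h_Z$ gives the formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
By (\ref{TwoColumns}), the minimal generators of $A$ are dual to $H^0(N)$. So $H^0(N)$ has dimension at most two and weight one. By (\ref{Euclid}) some $a_i$ is positive. Therefore
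$$N=\cO(1)\oplus\bigoplus_j\cO(-b_j),$$
where $\cO(1)$ has weight one and all $b_j\ge1$. List the weight of each $\cO(-b_j)$ with multiplicity $b_j$. By (\ref{Euclid}), the list is a triple with
$\frac1{w_1}+\frac1{w_2}+\frac1{w_3}=1$.

The relations of $A$ are dual to $H^1(N)\oplus H^0(\Lambda^2N)$. A summand $\cO(-1)$ of weight $w$ contributes one relation of degree $w+1$. A summand $\cO(-b)$ of weight $w$ with $b\ge2$
contributes $b-1$ relations of degree $w$. The dimension of $A$ is $1+\mathrm{rank}\,N$. The ways of grouping equal entries of a triple into summands give exactly the six entries of the table.

It remains to construct examples. Below, $x_j$ denotes a section of $L$ of degree $j$, and the $z_i$ are functions, with degrees determined by the equations.
We start from the total space of $\cO(1)$, with coordinate $x_1$, and impose the equations one after the other. In each equation the new coordinates occur linearly, with coefficients
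having no common zero on $P$, and the other side lies in the square of the ideal of the zero section. Each step is thus an affine space bundle, and $X$ is smooth. The step
contributes to $N^\vee$ the cokernel of the vector of coefficients.

\emph{The triple $(3,3,3)$.} Let $f_1,\dots,f_s$ be linearly independent binary cubics without a common zero, where $s\in\{2,3,4\}$, and impose
$$x_1^3=z_1f_1+\dots+z_sf_s .$$
The cokernel of $\cO(-3)\to\cO^s$ is globally generated of degree three and has no trivial summand. So it is $\cO(3)$, $\cO(1)\oplus\cO(2)$ or $\cO(1)^3$, in degree three.

\emph{The triple $(2,4,4)$.} Let $f_2,\dots,f_s$ be linearly independent binary quadrics without a common zero, where $s\in\{3,4\}$, and impose
$$x_1^2=u^2z_1+vx_2,\qquad x_2^2=z_2f_2+\dots+z_sf_s .$$
The first equation contributes $\cO(1)$ in degree two. The second contributes $\cO(2)$ or $\cO(1)^2$ in degree four.

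\emph{The triple $(2,3,6)$.} First impose
$$x_1^2=u^2z_1+vx_2,\qquad x_1x_2=ux_3+v^2z_2 .$$
These equations contribute $\cO(1)$ in degrees two and three. They imply
$$u(x_1x_3-uz_1x_2)=v(x_2^2-vz_2x_1).$$
As $u,v$ have no common zero, there is a unique section $x_4$ with
$$vx_4=x_1x_3-uz_1x_2,\qquad ux_4=x_2^2-vz_2x_1 .$$
Multiplying the first of these by $x_2$ gives $u(x_3^2-z_1x_2^2)=v(x_2x_4-vz_2x_3)$. So there is a unique section $x_6$ with
$$vx_6=x_3^2-z_1x_2^2,\qquad ux_6=x_2x_4-vz_2x_3 .$$
Now impose $x_6=uz_3+vz_4$, which contributes $\cO(1)$ in degree six.

In each case the common zero set of the $z_i$ is the zero section. This is clear in the first two cases. In the third, suppose that all $z_i$ vanish, so that $x_6=0$.
Where $v\ne0$ we get $x_3=0$, then $x_1^3=vx_1x_2=0$, and then $x_2=0$. Where $v=0$ we get $x_1=0$ and $x_3=0$, and then $x_2^3=u^2x_6=0$.

Put $r=3,4,6$ in the three cases. Direct substitution in Lemma \ref{Recognize} gives
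$$\beta(t)=\frac{1-t^r}{1-t},\qquad\varphi(t)=\frac{(1-t)(1-t^{r-1})}{1-t^r},\qquad\sum_j\chi(\ol\cS_j)\,t^j=1-t^{r-1}.$$
Hence $\ol\cS_j=\cO(-1)$ for $0<j<r-1$, and $\ol\cS_{r-1}=\cO(-2)$. So $X$ is a smooth family of genus one with the required normal bundle.
\end{proof}

By Corollary \ref{Hilbert}, the three algebras of dimension five have Hilbert series
$$\frac1{(1-t)^2(1-t^2)(1-t^3)(1-t^{e})},\qquad e=3,4,5 .$$
These are the three series of \cite{FV}.

\end{document}
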